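# Exact FFLO window and hidden order in the strongly imbalanced extended Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pair and string correlations of the extended Hubbard chain near half filling and full polarization, in the thermodynamic limit and without expanding in the interactions. We prove that they factorize into free-fermion spacing distributions and correlations of an XXZ chain with an explicit anisotropy. With the known XXZ correlations, this gives a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) window in closed form for every on-site repulsion $0\le U<2t$. Across the window the pair exponent falls from 3/2 to 1/2, and the FFLO peak turns from a cusp into a power-law divergence. We also locate a region of long-range hidden order.

---

Fermions with unequal spin populations can pair at the momentum $Q=\pi(N_\uparrow-N_\downarrow)/L$. In one dimension the resulting FFLO state has pair correlations $\cos(Qr)/r^{\alpha}$ [1]. The exponent is known from the Bethe ansatz for the attractive Hubbard chain and its continuum limit [2,3]. The values found there are not below 1, so the pair momentum peak has no power-law divergence. A nearest-neighbor interaction $V$ destroys integrability and brings in triplet pairing, phase separation and hidden order [4,5]. Using matrix product states on 100 sites, Dhar, Kinnunen and Törmä [6] found FFLO peaks even at the repulsive value $U=0.5t$, with $V=-0.5t$. They also observed string correlations that oscillate with the imbalance. Does such pairing survive in an infinite chain, for which couplings, and how strong can it be? This letter answers these questions near half filling and full polarization.

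The extended Hubbard model (EHM) on an open chain of $L$ sites reads, with $t=1$,

$$H=-\sum_{i,\sigma}(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_i n_in_{i+1}.\tag{1}$$

With $\delta n_i=n_i-1$, the spatially averaged pair and string correlators are

$$C(r)=\frac1L\sum_i\langle c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c_{i+r,\downarrow}c_{i+r,\uparrow}\rangle,\qquad 
S(r)=\frac1L\sum_i\langle\delta n_i\,e^{i\pi\sum_{i<k<i+r}\delta n_k}\,\delta n_{i+r}\rangle .$$

We start from the state with one $\uparrow$ fermion per site. Its defects are $N_d=N_\downarrow$ added $\downarrow$ fermions (doublons) and $N_e=L-N_\uparrow$ missing $\uparrow$ fermions (holes). Let $N=N_d+N_e$ and $\rho=N/L$, so that $Q=\pi(1-\rho)$. At half filling $N_d=N_e$, and the polarization is $1-\rho$.

Let $p_m(s)$ be the probability density of the distance from a particle to its $m$-th right neighbor in the free Fermi gas of unit density. Our main result is proved in the Supplementary Material.

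**Theorem.** *Let*

$$U<2,\qquad -2<V<-\frac{2U}{4-U}.\tag{2}$$

*Take any sequence of ground states with $\rho\to0$, $\rho^4L\to\infty$ and $(N_d-N_e)/N\to M$. It has a subsequence along which, with $s=\rho r$,*

$$\frac{(-1)^rC(r)}{\rho^2}\to\mathcal C(s)=\sum_{m\ge1}(-1)^mp_m(s)\,G(m),\tag{3}$$

$$\frac{S(r)}{\rho^2}\to\mathcal S(s)=-\sum_{m\ge1}(-1)^mp_m(s)\,G_z(m).\tag{4}$$

*Without the string factor, the limit in (4) is $\sum_mp_m(s)G_z(m)$. Here $G(m)=\omega(\sigma_0^+\sigma_m^-)$ and $G_z(m)=\omega(\sigma_0^z\sigma_m^z)$. The state $\omega$ is translation invariant and minimizes, at magnetization $M$, the energy density of*

$$H_{\rm XXZ}=\sum_j\left(-\sigma^x_j\sigma^x_{j+1}-\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\right),\qquad
\Delta=\frac{(2-V)\,[4+(4-U)V]}{2(2+V)}-1.\tag{5}$$

Convergence means convergence of the Riemann sums over $r\ge1$ against any continuous function of $s$ with compact support. The condition on $L$ allows the thermodynamic limit to be taken first. No subsequence is needed when $\omega$ is unique.

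The mechanism is simple. Slow defects are almost impenetrable, so their positions are distributed as those of free fermions. Their labels, doublon or hole, form a pseudospin chain whose couplings are fixed by three scattering lengths. This is the squeezed-space picture of Refs. [7,8], which also underlies the spin-chain models of strongly interacting gases [9]. Agerskov, Reuvers and Solovej derived such a chain rigorously for the energy of dilute continuum Fermi gases [10]. The theorem above controls the correlation functions, and it does so for a nonintegrable lattice model.

We first extract the pair correlations at half filling, $M=0$. The fermionic signs in Eq. (3) enter through

$$F(s)=\sum_{m\ge1}(-1)^mp_m(s)=c_0\frac{\cos\pi s}{\sqrt s}+O(s^{-5/4}),\qquad c_0=\frac{\pi^{3/2}A_0^2}{2\sqrt2},\tag{6}$$

where $A_0\approx0.645$ is defined in Sec. VI. This follows from the known asymptotics of the sine-kernel determinant. Since $(-1)^r\cos(\pi\rho r)=\cos Qr$, the oscillation is exactly at the FFLO wave vector.

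For $|\Delta|<1$ we use the standard solution of the XXZ chain [11]. Its ground state is unique, and

$$G(m)\sim c_\eta m^{-\eta},\qquad G(m+1)-G(m)=O(m^{-\eta-1}),\qquad \eta=1-\frac{\arccos\Delta}{\pi},\tag{7}$$

with $c_\eta>0$. These are Bethe-ansatz and field-theory results, which we quote. The theorem does not depend on them.

For $0\le U<2$, the part of region (2) with $|\Delta|<1$ is

$$\boxed{-\frac{4}{4-U}<V<-\frac{2U}{4-U}}\tag{8}$$

and Eqs. (3), (6) and (7) give

$$\boxed{\mathcal C(s)=c_0c_\eta\,\frac{\cos\pi s+o(1)}{s^{\alpha}},\qquad \alpha=\frac32-\frac{\arccos\Delta}{\pi}}\tag{9}$$

For $U<0$, Eq. (9) holds for $-4/(4-U)<V<0$. The form $\alpha=\eta+1/2$ parallels the shift by 1/2 that Yang found at small polarization [1]. Some values are listed below. The first two rows are the couplings of Ref. [6].

| $U$ | $V$ | $\Delta$ | $\alpha$ |
|---|---|---|---|
| 1/2 | −1/2 | 7/8 | 1.34 |
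| −3/2 | −1/4 | 11/16 | 1.24 |
| 2/3 | −1 | 0 | 1 |
| 1 | −5/4 | −11/24 | 0.85 |

The pair momentum distribution $S_{\rm pair}(k)=\sum_re^{ikr}C(|r|)$ has the weak limit

$$\rho^{-1}S_{\rm pair}(\pi+\rho\kappa)\to\tfrac12+2\int_0^\infty\cos(\kappa s)\,\mathcal C(s)\,ds .$$

The points $\kappa=\mp\pi$ correspond to $k=\pm Q$. There the limit has a cusp for $\Delta>0$ and a logarithmic divergence for $\Delta=0$. For $\Delta<0$ it diverges as $|\kappa\pm\pi|^{\alpha-1}$. For every repulsion $U<2$, there is thus an interval of $V$ in which the FFLO peak is more singular than any found for the attractive Hubbard chain.

Three cases follow without the input (7).

(i) On the line $\Delta=0$, which is

$$V=\frac{1-U-\sqrt{U^2-6U+17}}{4-U},$$

the pseudospins are free fermions, and

$$\mathcal C(s)=\frac{\pi^{3/2}A_0^4}{4}\,\frac{\cos\pi s}{s}+O(s^{-3/2}\ln s).\tag{10}$$

This line contains a point for each $0<U<2$.

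(ii) As $V$ decreases to $-4/(4-U)$, $\mathcal C(s)$ tends to $F(s)/4$, which decays with exponent 1/2.

(iii) For $-2<V<-4/(4-U)$, doublons and holes segregate and $\mathcal C\equiv0$. The lower edge of the window is therefore sharp.

At the upper edge of (8), a scattering length diverges and a doublon begins to bind a hole. The theorem stops there.

We next consider hidden order. Within region (2), $\Delta>1$ holds precisely for $U<0$ and $0<V<2|U|/(4+|U|)$. At $M=0$ the XXZ chain is then Néel ordered. Baxter's result [12], which we also quote, gives $(-1)^mG_z(m)\to\prod_{n\ge1}\tanh^4(n\zeta)$ with $\cosh\zeta=\Delta$. The alternating signs cancel in Eq. (4), and

$$\lim_{s\to\infty}\mathcal S(s)=-\prod_{n\ge1}\tanh^4(n\zeta).\tag{11}$$

The ordinary charge correlator tends to zero by Eq. (6), so this order is hidden. Related orders occur with correlated hopping and with mass imbalance [13].

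Whenever $G_z(m)\to M^2$, as in the window (8), we have instead $\mathcal S(s)=-M^2F(s)+o(1)\to0$. In this regime an imbalance can make the string correlator oscillate slowly without producing long-range string order.

To conclude, we have reduced the pair and string correlations of the strongly imbalanced EHM to those of an XXZ chain. This extends the finite-size observation of Ref. [6] to an explicit window of repulsive $U$ in the infinite chain, with exponents down to 1/2. Two restrictions apply. The results concern $N_\uparrow\approx L$, whereas Ref. [6] simulated $N_\uparrow=L/2$. The power laws describe the scaling functions, so $s\to\infty$ is taken after $\rho\to0$, and we do not prove the limit $r\to\infty$ at fixed $\rho$.

---

# Supplementary Material

Sections I–V prove the theorem, and Sec. VI derives its consequences. Constants may depend on $U$ and $V$.

## I. The effective model for doublons and holes

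A Jordan-Wigner transformation for each spin turns (1) into a model of hard-core bosons. Let $d_x$ remove a $\downarrow$ boson and let $e_x$ add an $\uparrow$ boson, so that $\delta n_x=n^d_x-n^e_x$. A site holding only a $\downarrow$ fermion carries both defects, and we call it shared.

Up to a constant and the term $-V(\delta n_1+\delta n_L)$, $H$ equals $K=\sum_{x=0}^Lh_x$, where

$$h_x=\sum_{a=d,e}(a_x-a_{x+1})^\dagger(a_x-a_{x+1})+V\delta n_x\delta n_{x+1}-\frac U2\left(n^d_xn^e_x+n^d_{x+1}n^e_{x+1}\right)$$

and sites $0$ and $L+1$ are kept free of defects. A ground state of $H$ minimizes $K$ up to $O(1)=o(\rho^4L)$.

Order the defects as $x_1\le\dots\le x_N$. Assign the pseudospin $|+\rangle$ to a doublon and $|-\rangle$ to a hole. Assign $|T\rangle=(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ to the two defects on a shared site, and let $P_T=|T\rangle\langle T|$. Now place auxiliary spinless fermions $f$ at

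$$y_j=x_j+j.$$

This maps a state isometrically to a vector $\Phi$ of $N$ fermions on $\{1,\dots,\Lambda\}\subset\mathbb Z$, with $\Lambda=L+N$, tensored with $N$ pseudospins.

Consider a bond with exactly two defects. Let $u,v,u'$ be the pseudospin-valued amplitudes for the positions $(x,x)$, $(x,x+1)$ and $(x+1,x+1)$. The bond energy is

$$(2-\tfrac U2)(\|u\|^2+\|u'\|^2)+\langle v,(2+V\sigma^z\sigma^z)v\rangle-2\sqrt2\,{\rm Re}\langle u+u',P_Tv\rangle\ \ge\ 2\langle v,gv\rangle,\tag{S1}$$

$$g=1+\frac V2\sigma^z\sigma^z-\frac{4P_T}{4-U}.$$

Equality holds for $u=u'=2\sqrt2P_Tv/(4-U)$. On parallel pseudospins, on the singlet and on $|T\rangle$, the eigenvalues of $g$ are

$$g_0=1+\frac V2,\qquad g_S=1-\frac V2,\qquad g_T=-\frac V2-\frac U{4-U}.$$

All are positive in region (2). Put $b=g^{-1}$ and $J=b_T-b_S>0$. Comparing eigenvalues gives

$$-b={\rm const}+\frac J4\left(-\sigma^x\sigma^x-\sigma^y\sigma^y+\Delta\sigma^z\sigma^z\right),\qquad
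\Delta=\frac{b_T+b_S-2b_0}{b_T-b_S}=1+\frac{V(4-U)g_T}{2+V}.$$

This is the $\Delta$ of Eq. (5). Let $b_*$ be the maximum of $\omega(b)$ over translation-invariant states of magnetization $M$. The states allowed in the theorem are those with $\omega(b)=b_*$.

On a bond with three defects $h_x\ge2-U/2$, and with four $h_x=4-U$. Hence $h_x$ is strictly positive on all bonds with at least two defects. Let $K_c$ be the total contribution of these bonds to $\langle K\rangle$.

Write $\nabla_y=f_{y+1}-f_y$. Let $\Pi_y$ project onto states with at least one fermion in $\{y-1,\dots,y+2\}$, and define

$$T=\sum_y\|\nabla_y\Phi\|^2,\qquad T_c=\sum_y\|\Pi_y\nabla_y\Phi\|^2 .$$

A hop $y\to y+1$ corresponds to a bond with a single defect exactly when no other fermion lies on those four sites. Therefore

$$\langle K\rangle=T-T_c+K_c.\tag{S2}$$

Every amplitude in $T_c$ has a gap $y_{j+1}-y_j\le2$ next to the hopping fermion. Such a gap means two defects on one bond, so the expected number of such gaps is $O(K_c)$. It follows that

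$$T_c\le C_0K_c.\tag{S3}$$

Finally, let $\epsilon_k=2-2\cos k$ and $k_F=\pi N/\Lambda$. The momentum distribution of the $f$ fermions obeys $0\le n(k)\le\Lambda$ and $\int n(k)\,dk/2\pi=N$. With

$$E_F=\Lambda\int_{|k|<k_F}\epsilon_k\frac{dk}{2\pi}=\frac{\pi^2N^3}{3\Lambda^2}+O(\rho^5L),$$

we obtain

$$T-E_F=\int|\epsilon_k-\epsilon_{k_F}|\;\big|n(k)-\Lambda\mathbb 1_{|k|<k_F}\big|\,\frac{dk}{2\pi}.\tag{S4}$$

## II. Upper bound on the energy

We show that the ground state obeys

$$\langle K\rangle\le E_F+\frac{2\pi^2}3\rho^4L\,[2-b_*+o(1)].\tag{S5}$$

Divide the chain into nearly equal boxes of length $\ell\sim\rho^{-3}$, separated by single sites without defects. Distribute both kinds of defects evenly, so that each box holds $n=\rho\ell+O(1)$ of them. The energies of the boxes add.

In one box, let $\Omega>0$ be the Dirichlet ground state of $n$ free fermions on the $\ell+n-1$ available $y$ sites. Its energy is

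$$E_\Omega=\frac{\pi^2n^3}{3(\ell+n)^2}+O(\rho^2).$$

These energies sum to $E_F+O(\rho^5L)$.

Let $\chi$ maximize $\sum_jb_{j,j+1}$ on a ring of $n$ pseudospins with the prescribed magnetization. Choose it to be an eigenvector of the cyclic shift. By equivalence of ensembles, $\langle b_{j,j+1}\rangle_\chi=b_*+o(1)$ for every $j$.

Fix an integer $R>3$ and define the two-pseudospin matrices

$$\psi(1)=\frac{2\sqrt2}{4-U}P_Tb,\qquad \psi(a)=a-(2-b)\frac{R-a}{R-2}\quad(2\le a\le R).$$

Thus $\psi(2)=b$ and $\psi(R)=R$. The trial state is $\Phi=\Omega\,\xi$, where:

- $\xi=\chi$ if no gap is smaller than $R$;
- $\xi=\psi_{j,j+1}(a)\chi/a$ if $a=y_{j+1}-y_j$ is the only gap smaller than $R$;
- $\xi=0$ otherwise.

This vector lies in the image of the map of Sec. I. The eigenvalue equation for $\Omega$ gives

$$T-E_\Omega\|\Phi\|^2=\sum_{\{Y,Y'\}}\Omega(Y)\Omega(Y')\,\|\xi(Y)-\xi(Y')\|^2,\tag{S6}$$

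where the sum runs over pairs of configurations that differ by one hop.

The orbitals of $\Omega$ are sine waves with momenta $O(\rho)$. On their span, $f_y$ and its first and second differences have norms $O(\rho^{1/2})$, $O(\rho^{3/2})$ and $O(\rho^{5/2})$. Put $w_y=f_{y+1}f_y\Omega=\nabla_yf_y\Omega$. For $a\le R+1$ and sites inside the box, we then have in norm

$$w_y=O(\rho^2),\qquad w_{y+1}=w_y+O(\rho^3),\qquad f_{y+a}f_y\Omega=a\,w_y+O_R(\rho^3).\tag{S7}$$

At distances much larger than $1/\rho$ from the walls, Wick's theorem gives $\|w_y\|^2=(\pi^2/3)\rho^4[1+o(1)]$.

By (S7), the expected number of gaps of size at most $R+1$ is $O_R(\ell\rho^4)$. Hence $\|\Phi\|^2=1+O_R(\rho)$.

Occupation probabilities in $\Omega$ are principal minors of a positive matrix. By Fischer's inequality they are submultiplicative over disjoint sets of sites. The expected number of *pairs* of such gaps is therefore $O_R(\ell^2\rho^8+\ell\rho^5)=O_R(\rho^2)$. This bounds all terms of (S2) and (S6) that involve two short gaps, and it is $o(\ell\rho^4)$.

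The remaining terms involve one short gap, which can grow by a hop of either particle. By (S1) and (S7), their sum is, up to $o(\ell\rho^4)$,

$$2\sum_y\|w_y\|^2\left\langle\sum_{a=1}^{R-1}a(a+1)\left[\frac{\psi(a+1)}{a+1}-\frac{\psi(a)}a\right]^2-\psi(1)^2-[\psi(2)-\psi(1)]^2+b\right\rangle_\chi .$$

The sum over $a$ comes from (S6), the next two terms from $-T_c$, and the last from $K_c$. Each summand equals

$$[\psi(a+1)-\psi(a)]^2+\frac{\psi(a)^2}a-\frac{\psi(a+1)^2}{a+1}.$$

The bracket thus telescopes to

$$\frac{(R-b)^2}{R-2}-R+b=2-b+O(1/R).$$

Summing over boxes and letting $R\to\infty$ after $\rho\to0$ proves (S5).

## III. Separating positions from pseudospins

For a local pseudospin operator $B$, let $B_j$ be its translate to label $j$. We pad the chain with fixed pseudospins so that $B_j$ is always defined. Pass to a subsequence along which

$$\omega(B)=\lim\frac1N\sum_{j=1}^N\langle B_j\rangle$$

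exists for every $B$. The state $\omega$ is translation invariant and has magnetization $M$.

To view the system from a site $y$, identify site $y+z$ with the normalized indicator function of $[\rho z,\rho z+\rho)$ in $L^2(\mathbb R)$. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the resulting expectation, averaged over $y=1,\dots,\Lambda$.

For a bounded interval $I$, let $N_I$ count the fermions in $I$. Put $B^I_n=B_{\nu+n}$, where the operator $\nu$ counts the fermions to the left of $I$. Let $\mathsf P$ project onto momenta $|k|<\pi$, and let $\omega_F$ be the corresponding Fermi sea.

**Lemma.** *Suppose that $T-E_F=o(\rho^3L)$. For fixed $I$, $B$ and $n$,*

$$\langle\!\langle XB^I_n\rangle\!\rangle-\omega_F(X)\,\omega(B)\to0,$$

*uniformly over number-conserving fermion operators $X$ supported in $I$ with $\|X\|\le1$.*

*Proof.* By linearity we may take $0\le B\le1$.

*Step 1: positions.* Splitting (S4) at $\big||k|-k_F\big|=\varepsilon\rho$ and letting $\varepsilon\to0$ gives

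$$\int\big|n(k)-\Lambda\mathbb 1_{|k|<k_F}\big|\,dk=o(N).\tag{S8}$$

The averaged one-body density matrix therefore converges locally uniformly to the kernel of $\mathsf P$. A fermionic state whose one-body density matrix is a projector is the corresponding Fermi sea. Hence the averaged states converge to $\omega_F$.

Also $\langle\!\langle N_I\rangle\!\rangle\to|I|=\omega_F(N_I)$. The expected occupation outside a large finite set of modes in $I$ is thus uniformly small. The reduced density matrices on $I$ consequently converge in trace norm.

*Step 2: shifting the label.* Take long intervals $I_-$ and $I_+$ adjacent to $I$ on the left and right. The squared Hilbert-Schmidt norm of $\mathbb 1_{I_-}\mathsf P\,\mathbb 1_{I_+}$ is

$$\int_{I_-}\int_{I_+}\frac{\sin^2\pi(s-s')}{\pi^2(s-s')^2}\,ds\,ds',$$

which diverges as their lengths grow. For any $\varepsilon>0$ we can therefore choose the intervals and a finite-rank map $o:L^2(I_+)\to L^2(I_-)$ with ${\rm tr}(o\mathsf P)=1$ and $\|o\|_{\rm HS}\le\varepsilon$.

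The second quantization $O$ of $o$ is bounded. By Wick's theorem, both $O-1$ and $O^\dagger-1$ have norm at most $\varepsilon$ when applied to the Fermi sea. The operator $O$ commutes with $X$ and raises $\nu$ by one, so

$$XB^I_nO=OXB^I_{n+1}.$$

Step 1 and the Cauchy-Schwarz inequality give

$$\big|\langle\!\langle XB^I_n\rangle\!\rangle-\langle\!\langle XB^I_{n+1}\rangle\!\rangle\big|\le2\varepsilon+o(1).$$

Since $\varepsilon$ is arbitrary, the index $n$ is immaterial in the limit.

*Step 3: enlarging the interval.* Let $I\subset I'$, and let $I''$ be the part of $I'$ to the left of $I$. Then

$$XB_0^I=\sum_{n\ge0}X\,\mathbb 1[N_{I''}=n]\,B_n^{I'}.$$

The terms with $n>n_0$ contribute $O(1/n_0)$ by Markov's inequality. Applying Step 2 on $I'$ to the others gives

$$\langle\!\langle XB^I_0\rangle\!\rangle-\langle\!\langle XB_0^{I'}\rangle\!\rangle\to0.$$

*Step 4: purity.* By Step 3, any subsequential limit of $X\mapsto\langle\!\langle XB_0^I\rangle\!\rangle$ defines a single functional $\phi$ on all local fermion polynomials. We set $\phi$ to zero on monomials that change the particle number.

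Since $B^I_0$ commutes with $X$, we have $0\le\phi\le\omega_F$. The state $\omega_F$ is pure, so $\phi=c\,\omega_F$ for some constant $c$. The same domination holds before the limit. Together with Step 1, it gives convergence in trace norm on $I$.

It remains to identify $c$. The operator $\sum_{n\ge1}\mathbb 1[N_I\ge n]B_n^I$ sums $B_j$ over the fermions in $I$. Its average tends to $|I|\,\omega(B)$ by the definition of $\omega$. It also tends to $c\,|I|$, because the law and the mean of $N_I$ both converge. Hence $c=\omega(B)$. ∎

## IV. Lower bound on the energy

We use only the high-momentum kinetic energy to control collisions, an idea due to Lieb, Seiringer and Solovej [14].

Fix a large $\lambda$ and put $\delta=2/\lambda^2$. Let $a_y$ be the part of $\nabla_y$ with momenta $|k|\le\lambda k_F$. Then

$$\|a_y\|^2=O_\lambda(\rho^3),\qquad\|a_{y+1}-a_y\|^2=O_\lambda(\rho^5).$$

For small $\rho$, Eq. (S4) gives

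$$T-E_F\ge(1-\delta)\sum_y\|(\nabla_y-a_y)\Phi\|^2 .$$

Inserting $\Pi_y$ can only decrease the last sum. It is therefore at least $T_c+W$, where

$$W=\sum_y\left[\|\Pi_ya_y\Phi\|^2-2\,{\rm Re}\langle\Pi_y\nabla_y\Phi,\Pi_ya_y\Phi\rangle\right].$$

Applying this bound to a fraction $1-\delta$ of $T-E_F$ in (S2) yields

$$\langle K\rangle-E_F\ge\delta\,(T-E_F)+K_c-2\delta\,T_c+(1-2\delta)W.\tag{S9}$$

*A priori bounds.* We have $\Pi_y\le\sum_{z=y-1}^{y+2}f_z^\dagger f_z$, and $f_z$ anticommutes with $a_y$. Hence

$$\sum_y\|\Pi_ya_y\Phi\|^2\le4\|a_0\|^2N=O_\lambda(\rho^4L),$$

so that $W\ge-C_\lambda(T_c\,\rho^4L)^{1/2}$. Choose one $\lambda$ with $2\delta C_0<1/2$. Then (S3), (S5) and (S9) imply

$$K_c,\quad T_c,\quad T-E_F\;=\;O(\rho^4L).\tag{S10}$$

These bounds no longer involve $\lambda$. They show that the Lemma applies.

*Evaluation of $W$.* The identity $f_yf_{y+a}=f_y(f_{y+a}-f_y)$ gives $\sum_y\|f_yf_{y+a}\Phi\|^2\le a^2T$, and $T=O(\rho^3L)$. Put $A_y=a_yf_y\Phi$. For $z,z'$ at fixed offsets from $y$, we obtain

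$$\sum_y\|f_zf_{z'}a_y\Phi\|^2=O_\lambda(\rho^6L),\qquad\sum_y\|a_yf_z\Phi-A_{z'}\|^2=O_\lambda(\rho^6L).\tag{S11}$$

The first estimate lets us replace $\Pi_y$ in $W$ by $\sum_zf^\dagger_zf_z$. The second lets us replace $a_yf_z\Phi$ by any nearby $A_{z'}$. By Cauchy-Schwarz and (S10), each replacement costs $O_\lambda(\rho^5L)$.

Put $u_y=f_{y+1}f_y\Phi$ and $v_y=f_{y+2}f_y\Phi$. For $z=y-1,\,y,\,y+1,\,y+2$, the vectors $\nabla_yf_z\Phi$ are

$$v_{y-1}-u_{y-1},\qquad u_y,\qquad u_y,\qquad v_y-u_{y+1}.$$

The $u$ terms cancel in the sum over $y$, which leaves

$$W=\sum_y\left[4\|A_y\|^2-4\,{\rm Re}\langle v_y,A_y\rangle\right]+O_\lambda(\rho^5L).$$

Let $\Pi'_y$ project onto states with no fermion in $\{y-1,\dots,y+3\}$. By (S11), we may replace $v_y$ above by $\Pi'_yv_y$, with an error of the same order. By (S1),

$$K_c\ge2\sum_y\langle\Pi_y'v_y,\,g\,\Pi'_yv_y\rangle.$$

Here $g$ acts on labels $j$ and $j+1$, where $j-1$ counts the remaining fermions to the left of $y$. Completing the square gives

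$$K_c+W\ge2\sum_y\langle A_y,(2-b)A_y\rangle-O_\lambda(\rho^5L).\tag{S12}$$

*The limit.* By (S8), restricting $f_y$ in $A_y$ to $|k|\le\lambda k_F$ changes (S12) by $o(\rho^4L)$. The operators $\rho^{-1/2}f_y$ and $\rho^{-3/2}a_y$ then converge in norm to two fixed continuum modes. Their Fourier multipliers are $1$ and $ik$ on $|k|\le\lambda\pi$.

Truncate both modes to a bounded interval $I$, at an arbitrarily small cost in operator norm. Decompose according to the number of remaining fermions in $I\cap(-\infty,0)$, and apply the Lemma term by term. The tail is controlled by Markov's inequality, as in Step 3.

In the Fermi sea the two modes have occupations $1$ and $\pi^2/3$, and their cross term vanishes. Wick's theorem gives

$$\sum_y\langle A_y,(2-b)A_y\rangle=\frac{\pi^2}3\rho^4L\,[2-\omega(b)+o(1)].$$

By (S9) and (S10),

$$\langle K\rangle-E_F\ge(1-2\delta)(K_c+W)-C\delta\rho^4L,$$

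with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ after $\rho\to0$, we find

$$\langle K\rangle\ge E_F+\frac{2\pi^2}3\rho^4L\,[2-\omega(b)+o(1)].$$

Comparison with (S5) gives $\omega(b)=b_*$. Thus $\omega$ minimizes the energy density of (5).

## V. The correlation functions

The operator in $C(r)$ turns a hole at $i$ into a doublon, and a doublon at $i+r$ into a hole. If these defects carry labels $j$ and $j+m$, it acts as $\sigma_j^+\sigma^-_{j+m}$ times the Jordan-Wigner sign $(-1)^{\sum_{i<k<i+r}n_k}$.

There are $r-1$ sites and $m-1$ defects in between, and $n_k\equiv1+n^d_k+n^e_k$ modulo 2. The sign is therefore $(-1)^{r+m}$. For a test function $\varphi$,

$$\frac1\rho\sum_{r\ge1}\varphi(\rho r)(-1)^rC(r)=\frac1N\sum_{j}\sum_{m\ge1}(-1)^m\left\langle\varphi\big(\rho(x_{j+m}-x_j)\big)\,\sigma_j^+\sigma_{j+m}^-\right\rangle',\tag{S13}$$

where the prime excludes configurations in which $j$ or $j+m$ lies on a shared site.

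We first control large $m$. On $w$ consecutive sites, $n\ge1$ fermions have Neumann kinetic energy at least

$$\sum_{p=0}^{n-1}4\sin^2\frac{\pi p}{2w}\ge\frac{(n-1)^3}{w^2}.$$

Averaging over translates with $w=O(1/\rho)$, and using $T=O(\rho^3L)$, shows that $\langle\!\langle N_I^3\rangle\!\rangle=O(1)$.

Each site holds at most two defects, so $y_{j+m}-y_j\le3(x_{j+m}-x_j)+2$. Every pair in (S13) thus lies within a bounded scaled distance. For a large enough fixed $I$, the terms with $m>m_0$ contribute at most

$$C\,\langle\!\langle N_I^2\,\mathbb 1[N_I>m_0]\rangle\!\rangle=O(1/m_0).$$

For $m\le m_0$, replacing $x$ by $y$ shifts the argument of $\varphi$ by $\rho m\to0$. The prime can be dropped, since only a fraction $O(\rho^3)$ of the defects share a site, by (S10).

Now write the average over $j$ as an average over $y$, with $j$ running through the fermions in a unit scaled interval. The Lemma shows that the $m$-th term tends to

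$$(-1)^mG(m)\int\varphi(s)\,p_m(s)\,ds .$$

This proves (3). The ground state of (1) is real by the Perron-Frobenius theorem, so $G$ is real.

The string operator acts as $(-1)^{m-1}\sigma^z_j\sigma^z_{j+m}$, and $\delta n_i\,\delta n_{i+r}$ acts as $\sigma^z_j\sigma^z_{j+m}$. The same argument proves the remaining statements of the theorem. ∎

## VI. Behavior at large distances

Let

$$D(s)=\omega_F\big((-1)^{N_{[0,s]}}\big)=\det\big(1-2\mathsf P|_{[0,s]}\big).$$

Differentiating with respect to both endpoints gives $F=-D''/4$. We quote the sine-kernel asymptotics [15]

$$D(s)=2A_0^2\,(2\pi s)^{-1/2}\left[\cos\pi s+O(1/s)\right],\qquad A_0=\mathsf G(\tfrac12)\,\mathsf G(\tfrac32),$$

where $\mathsf G$ is Barnes' function.

This expansion may be differentiated. Each derivative of $D$ is a finite sum of matrix elements of the parity operator. The vectors in them are obtained by applying derivatives of the annihilation field to the Fermi sea. The sea has bounded momenta, so their norms are finite and independent of $s$, and all derivatives of $D$ are bounded.

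The Landau-Kolmogorov inequality between orders 0 and 12 then bounds the second derivative of the $O(s^{-3/2})$ remainder by $O(s^{-5/4})$. This proves (6).

Next, condition the Fermi gas on having particles at $0$ and $s$. This changes its kernel by a projector of rank two. The number of particles in between therefore has mean $s+O(1)$ and variance $O(\ln s)$, and

$$\sum_mp_m(s)=1-\frac{\sin^2\pi s}{(\pi s)^2},\qquad\sum_mp_m(s)(m-s)^2=O(\ln s).\tag{S14}$$

Use (7) for $m\ge s/2$ and Chebyshev's inequality for $m<s/2$. This gives

$$\mathcal C(s)=G(\lfloor s\rfloor)\,F(s)+O(s^{-\eta-1}\ln s),\tag{S15}$$

which proves (9). The remainder is integrable and $G$ is regularly varying with the difference bound (7), so Fourier transformation gives the stated singularities.

Equation (S14) also shows that any part of $G_z(m)$ that tends to zero contributes $o(1)$ to $\mathcal S(s)$. This gives (11) and the statements that follow it.

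We finally treat the three special cases.

(i) At $\Delta=0$ and $M=0$, minimal energy forces the Jordan-Wigner fermions of (5) to fill the lower half of the band. This determines all even correlations. The exact result [16]

$$G(m)=A_0^2\,(2m)^{-1/2}\left[1+O(m^{-2})\right]$$

and (S15) give (10).

(ii) The bond term of (5) is $-\vec\sigma_0\cdot\vec\sigma_1+(1+\Delta)\sigma_0^z\sigma_1^z$. Comparison with the state polarized along $x$ gives

$$\omega(1-\vec\sigma_0\cdot\vec\sigma_1)+(1+\Delta)\,G_z(1)\le0 .$$

The first term is nonnegative. Any limit state as $\Delta\downarrow-1$ therefore has $G_z(1)\le0$ and $\omega(\vec\sigma_0\cdot\vec\sigma_1)=1$.

Every transposition acts as the identity on such a state, so $G(m)$ and $G_z(m)$ do not depend on $m$. Positivity of $(\sum_j\sigma^z_j)^2$ forces $G_z=0$, and hence $G=1/4$. Dominated convergence in (3) gives $\mathcal C\to F/4$.

(iii) For $\Delta<-1$, the bond term attains its minimum only on $|{++}\rangle$ and $|{--}\rangle$. Mixtures of the two fully polarized states attain it at every $M$. Every minimizer thus has $G_z(1)=1$, which implies $G\equiv0$ and $\mathcal C\equiv0$.
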